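\documentclass[a4paper, 10pt]{amsart}
\usepackage{amssymb,mathrsfs,fullpage,hyperref}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Prod}[1]{\mathrm{Prod}(#1)}
\newcommand{\Add}[1]{\mathrm{Add}(#1)}
\newcommand{\Cogen}[1]{\mathrm{Cogen}(#1)}
\newcommand{\D}[1]{\mathrm{D}(#1)}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Escr}{\mathscr{E}}
\newcommand{\Pscr}{\mathscr{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
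\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Purity and mutation of cosilting objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angeleri H\"ugel, Laking, \v{S}\v{t}ov\'{\i}\v{c}ek and Vit\'oria determined when a pure-injective cosilting object of a compactly generated triangulated category can be mutated. We show that the purity hypothesis is automatic: every cosilting object of a compactly generated triangulated category is pure-injective. This answers an open question. More precisely, a cosilting object of a triangulated category with products and coproducts is pure-injective if and only if the category is cogenerated by pure-injective objects. We also characterise the existence of mutations in an arbitrary triangulated category with products. Assuming a strongly compact cardinal, we construct a well generated triangulated category with a cosilting object that is not pure-injective.
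\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Silting mutation, introduced by Aihara and Iyama \cite{AI}, exchanges part of a silting object for the cone of an approximation. Angeleri H\"ugel, Laking, \v{S}\v{t}ov\'{\i}\v{c}ek and Vit\'oria \cite{ALSV} extended this operation to the large silting and cosilting objects of \cite{NSZ,PV}, and used it to describe minimal inclusions of torsion classes over artinian rings. A large cosilting object cannot always be mutated. Their existence theorem \cite[Theorem B]{ALSV} says exactly when it can, under two hypotheses: the ambient category is compactly generated, and the object is pure-injective. Later work, such as \cite{HPV}, keeps both hypotheses.

Pure-injectivity is known to be automatic in the presence of a homological bound. Bazzoni \cite{Ba} proved this for $1$-cotilting modules, and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{St} for $n$-cotilting modules. Marks and Vit\'oria \cite[Proposition 3.10]{MV} deduced it for cosilting objects that are bounded complexes of injective modules. \v{C}oupek and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{CS} treated $1$-cotilting objects of Grothendieck categories. The general case is recorded as an open problem in \cite{Vi}.\\

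\noindent\textbf{Question:} Is every cosilting object of a compactly generated triangulated category pure-injective?\\

\noindent\textbf{Summary of main results.} The answer is yes. In fact, pure-injectivity of a cosilting object depends only on the ambient category. We say that a triangulated category is \textbf{cogenerated by pure-injectives} if each non-zero object has a non-zero map to a pure-injective object (Definition~\ref{def:pi}).

\begin{theoremA}[Theorem~\ref{thm:pure} and Corollary~\ref{cor:cg}]
Let $\sigma$ be a cosilting object in a triangulated category $\Dcal$ with products and coproducts. The following statements are equivalent.
\begin{enumerate}
\item $\sigma$ is pure-injective.
\item Direct limits are exact in the heart $\Hcal_\sigma$ of the associated t-structure.
\item $\Dcal$ is cogenerated by pure-injectives.
\end{enumerate}
In particular, if $\Dcal$ is compactly generated, or is the derived category of a Grothendieck category, then every cosilting object of $\Dcal$ is pure-injective and its heart is a Grothendieck category.
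\end{theoremA}

The equivalence of (1) and (2) is known \cite{AMV,PS,SS}. The new implication is (3)$\Rightarrow$(2). Like the proofs in \cite{Ba,St,CS}, ours uses a counting argument of the kind introduced by Hunter \cite{Hu}. Those proofs apply it to the cotilting class and rely on finite injective dimension. We apply it inside the heart, to the kernels of the maps from coproducts to products. If direct limits are not exact, this produces a non-zero object with an infinite resolution by phantom epimorphisms. Nondegeneracy of the t-structure rules out such an object, so no homological bound is needed.

We next turn to mutation. A subcategory $\Escr=\Prod{\Escr}$ of $\Prod{\sigma}$ determines the hereditary torsion pair $(\Scal,\Rcal)$ in $\Hcal_\sigma$ cogenerated by $H^0_\sigma(\Escr)$. The following criterion needs neither hypothesis of \cite[Theorem B]{ALSV}.

\begin{theoremB}[Theorem~\ref{thm:general}]
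Let $\sigma$ be any cosilting object in a triangulated category with products.
\begin{enumerate}
\item $\sigma$ admits a right mutation with respect to $\Escr$ if and only if it has an $\Escr$-precover.
\item $\sigma$ admits a left mutation with respect to $\Escr$ if and only if $\Scal$ is closed under products in $\Hcal_\sigma$.
\end{enumerate}
\end{theoremB}

In this generality, \cite[Proposition 3.10]{ALSV} also requires that the relevant HRS-tilt be given by a cosilting object. We show that this follows from the conditions above. Part (1) is modelled on \cite[Theorem 2.31]{AI}. Barcel\'o Nieves \cite{Bar} recently proved a related statement for product-closed silting subcategories of extriangulated categories, and applied it to bounded cosilting complexes.

Together, Theorems A and B give the remaining criteria of \cite[Theorem B]{ALSV} for all cosilting objects, in a larger class of categories.

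\begin{theoremC}[Theorem~\ref{thm:limits}]
Let $\Dcal$ be compactly generated, or the derived category of a Grothendieck category, and let $\sigma$ be any cosilting object in $\Dcal$. The following statements are equivalent.
\begin{enumerate}
\item $\sigma$ admits a right mutation with respect to $\Escr$.
\item $\Rcal$ is closed under direct limits in $\Hcal_\sigma$.
\item $\sigma$ has an $\Escr$-cover.
\item $\sigma$ has an $\Escr$-precover.
\end{enumerate}
\end{theoremC}

Some hypothesis on $\Dcal$ is needed here: in general a right mutation can exist while (2) and (3) both fail (Example~\ref{ex:opposite}). Moreover, if there is a strongly compact cardinal, then ``compactly generated'' cannot be weakened to ``well generated'' in Theorem A (Proposition~\ref{prop:well}). All other results are proved in ZFC.

\medskip

\noindent\textbf{Structure of the paper.}
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation and recalls the facts we use about cosilting objects and purity.
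\item Section~\ref{sec:purity} contains the counting argument and the proof of Theorem A.
\item Section~\ref{sec:existence}, which is independent of Section~\ref{sec:purity}, proves Theorem B.
\item Section~\ref{sec:limits} combines the two to obtain Theorem C.
\item Section~\ref{sec:examples} shows what fails without enough pure-injective objects.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We follow the conventions of \cite{ALSV}. References to that paper use the numbering of its January 2022 version. Subcategories are full and closed under isomorphisms, and products and coproducts are indexed by sets. For a class of objects $\mathcal M$, we write $\Prod{\mathcal M}$ for the summands of products, $\Add{\mathcal M}$ for the summands of coproducts, and $\Cogen{\mathcal M}$ for the subobjects of products of objects in $\mathcal M$. In a triangulated category, ${}^{\perp_I}\mathcal M$ is the class of objects $X$ with $\Hom(X,M[i])=0$ for all $M\in\mathcal M$ and $i\in I$. The symbol ${}^{\perp_0}\mathcal M$ is also used in abelian categories.

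The coproduct and the product of $I$ copies of $X$ are $X^{(I)}$ and $X^I$. We denote by $\pi_i\colon X^{(I)}\to X$ the projection to the $i$-th summand, and by $c_X\colon X^{(I)}\to X^I$ the map with components $\pi_i$. The summation map $\nabla_X\colon X^{(I)}\to X$ is the identity on each summand. A cocomplete abelian category is \textbf{AB5} if its direct limits are exact.

\subsection{t-structures and HRS-tilts}
Let $\mathbb T=(\Xcal,\Ycal)$ be a t-structure in a triangulated category $\Dcal$. Thus $\Hom(\Xcal,\Ycal)=0$, $\Xcal[1]\subseteq\Xcal$, and the heart is $\Hcal=\Xcal[-1]\cap\Ycal$. Write $H^n\colon\Dcal\to\Hcal$ for the cohomology functors. The aisle $\Xcal$ is closed under cones and existing coproducts, and the coaisle $\Ycal$ under existing products. If $\Dcal$ has products, then so does $\Hcal$, and they are obtained by applying $H^0$ to products in $\Dcal$.

If $\Dcal$ has coproducts, $\mathbb T$ is called \textbf{smashing} when $\Ycal$ is closed under them. Then $\Hcal$ is closed under coproducts in $\Dcal$. We call $\mathbb T$ \textbf{left nondegenerate} if $\bigcap_n\Xcal[n]=0$, and \textbf{nondegenerate} if also $\bigcap_n\Ycal[n]=0$.

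Suppose that $\mathbb T$ is nondegenerate and that $(\Tcal,\Fcal)$ is a torsion pair in $\Hcal$. The \textbf{right HRS-tilt} \cite{HRS} is the t-structure
\[
\big(\{X\mid H^0X\in\Tcal,\ H^nX=0\text{ for }n>0\},\ \{X\mid H^0X\in\Fcal,\ H^nX=0\text{ for }n<0\}\big).
\]
The \textbf{left HRS-tilt} is its shift by $[1]$.

\subsection{Cosilting objects and purity}
An object $\sigma$ of a triangulated category $\Dcal$ with products is \textbf{cosilting} if $\mathbb T_\sigma=({}^{\perp_{\le0}}\sigma,{}^{\perp_{>0}}\sigma)$ is a t-structure. Its heart is $\Hcal_\sigma$ and its cohomology functors are $H^n_\sigma$. Two cosilting objects are \textbf{equivalent} if they have the same t-structure, and they then have the same class $\Prod{\sigma}$. The definition implies that ${}^{\perp_{\mathbb Z}}\sigma=0$, that $\mathbb T_\sigma$ is nondegenerate, and that $\mathbb T_\sigma$ is smashing if $\Dcal$ has coproducts.

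\begin{proposition}[{\cite{PV,AMV}; see \cite[Proposition 2.5, Remark 2.6]{ALSV}}]\label{prop:basic}
Let $\sigma$ be a cosilting object.
\begin{enumerate}
\item $\Hcal_\sigma$ is complete and cocomplete, with injective cogenerator $H^0_\sigma(\sigma)$.
\item $H^0_\sigma$ restricts to an equivalence between $\Prod{\sigma}$ and the injective objects of $\Hcal_\sigma$. For $X\in\Dcal$ and $\gamma\in\Prod{\sigma}$ there are natural isomorphisms
\[\Hom_\Dcal(X,\gamma[i])\cong\Hom_{\Hcal_\sigma}(H^{-i}_\sigma X,H^0_\sigma\gamma).\]
\item A class in $\Hcal_\sigma$ closed under products, subobjects and extensions is a torsion-free class. If $\mathcal I$ is a class of injective objects, then $({}^{\perp_0}\mathcal I,\Cogen{\mathcal I})$ is a hereditary torsion pair.
\end{enumerate}
\end{proposition}

\begin{definition}[\cite{CS,SS}]\label{def:pi}
An object $W$ of an additive category with products is \textbf{pure-injective} if, for every set $I$, some map $r\colon W^I\to W$ restricts to the identity on each factor.
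\end{definition}

When coproducts exist, the condition reads $\nabla_W=r\circ c_W$. In a compactly generated triangulated category this is the usual notion of pure-injectivity \cite[Theorem 1.8]{Kr}. Additive functors that preserve products preserve pure-injective objects. In particular, shifts of pure-injective objects are pure-injective.

\begin{theorem}[\cite{PS}]\label{thm:PS}
A complete abelian category with an injective cogenerator $E$ is AB5 if and only if $E$ is pure-injective.
\end{theorem}

\begin{example}\label{ex:cogenerated}
The following triangulated categories have products and coproducts and are cogenerated by pure-injectives.
\begin{enumerate}
\item \emph{Compactly generated categories.} For a compact object $C$, let $W$ represent the functor $\Hom_{\mathbb Z}(\Hom(C,-),\mathbb Q/\mathbb Z)$. Since $\Hom(C,c_W)$ is injective, $\Hom(c_W,W)$ is surjective, so $W$ is pure-injective. Moreover, $\Hom(X,W)\ne0$ whenever $\Hom(C,X)\neq0$.
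\item \emph{The derived category $\D{\Gcal}$ of a Grothendieck category.} For every injective $J\in\Gcal$ we have $\Hom(X,J[i])\cong\Hom_\Gcal(H^{-i}X,J)$. So products of injective objects are the same in $\Gcal$ and in $\D{\Gcal}$. By Theorem~\ref{thm:PS}, the shifts of an injective cogenerator of $\Gcal$ are pure-injective, and they detect all non-zero objects.
\item \emph{Any triangulated subcategory of one of the above whose inclusion has a right adjoint $\Gamma$.} Indeed, $\Gamma$ preserves products, and $\Hom(X,\Gamma W)\cong\Hom(X,W)$ for $X$ in the subcategory.
\end{enumerate}
\end{example}

\section{Cosilting objects and purity}\label{sec:purity}

\subsection{Abelian categories that are not AB5}
In this subsection, $\Acal$ is a complete and cocomplete abelian category with an injective cogenerator $E$. Coproducts in $\Acal$ are exact, because the faithful exact functor $\Hom(-,E)$ turns them into products of abelian groups. For an object $M$ and a set $I$, put
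\[
K_I(M)=\Ker(c_M\colon M^{(I)}\to M^I).
\]
A map to $M^{(I)}$ factors through $K_I(M)$ precisely when its composite with every $\pi_i$ is zero. We write
\[s\colon K_I(M)\longrightarrow M\]
for the restriction of $\nabla_M$. For $J\subseteq I$, let $e_J$ be the idempotent endomorphism of $M^{(I)}$ which is the identity on the summands indexed by $J$ and zero on the others.

\begin{lemma}\label{lem:K}
Let $M$ be an object of $\Acal$, and let $J\subseteq I$ and $\Lambda$ be sets.
\begin{enumerate}
\item The projection $M^{(I)}\to M^{(J)}$ maps $K_I(M)$ into $K_J(M)$, and $e_J$ maps $K_I(M)$ into itself.
\item If $Z$ embeds in $K_I(M)$, then $Z^{(\Lambda)}$ embeds in $K_I(M^{(\Lambda)})$.
\item If $K_I(E)=0$ for all $I$, then $\Acal$ is AB5.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): The composite of either map with a projection to a summand is zero or one of the $\pi_i$.

(2): Let $\iota\colon Z\to M^{(I)}$ be a monomorphism with $\pi_i\iota=0$ for all $i$. Then
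\[\iota^{(\Lambda)}\colon Z^{(\Lambda)}\longrightarrow (M^{(I)})^{(\Lambda)}\cong(M^{(\Lambda)})^{(I)}\]
is a monomorphism. Its composite with the $i$-th projection to $M^{(\Lambda)}$ is $(\pi_i\iota)^{(\Lambda)}=0$.

(3): If $c_E$ is a monomorphism, then $\nabla_E$ extends along it, since $E$ is injective. Now apply Theorem~\ref{thm:PS}.
\end{proof}

We need the classical construction of large almost disjoint families.

\begin{lemma}\label{lem:ad}
Let $\theta$ and $\mu$ be cardinals, with $\theta$ infinite. There are an infinite cardinal $\lambda\geq\mu$, sets $T$ and $\Lambda$ with $|T|\le\lambda$ and $|\Lambda|=2^\lambda$, and injective maps $b_\eta\colon\theta\to T$ for $\eta\in\Lambda$, such that
\[|b_\zeta^{-1}(\mathrm{Im}\,b_\eta)|<\theta\quad\text{whenever }\zeta\neq\eta.\]
\end{lemma}
\begin{proof}
Define cardinals $\lambda_\beta$ for $\beta<\theta$ by $\lambda_0=\theta+\mu$ and $\lambda_{\beta+1}=2^{\lambda_\beta}$, taking suprema at limit ordinals. Let $\lambda=\sup_{\beta<\theta}\lambda_\beta$, let $\Lambda$ be the power set of $\lambda$, and put
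\[T=\{(\beta,Y)\mid\beta<\theta,\ Y\subseteq\lambda_\beta\},\qquad b_\eta(\beta)=(\beta,\eta\cap\lambda_\beta).\]
Then $|T|\leq\theta\cdot\lambda=\lambda$. If $\zeta\ne\eta$, there is $\alpha<\theta$ with $\zeta\cap\lambda_\alpha\neq\eta\cap\lambda_\alpha$, and then $b_\zeta^{-1}(\mathrm{Im}\,b_\eta)\subseteq\alpha$.
\end{proof}

The next proposition is the key step.

\begin{proposition}\label{prop:resolution}
Suppose that $\Acal$ is not AB5. Then there are objects $Z_n$ and sets $\Lambda_n$ for $n\ge0$, with $Z_0\neq0$, and exact sequences
\[
0\longrightarrow Z_{n+1}\longrightarrow K_{\Lambda_n}(Z_n)\xrightarrow{\ s\ }Z_n\longrightarrow0.
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:K}(3), there is a least cardinal $\theta$ such that $K_\theta(M)\ne0$ for some object $M$. It is infinite. Let $\Kcal$ be the class of objects that embed in $K_\theta(M)$ for some $M$. This class contains a non-zero object and is closed under subobjects. By Lemma~\ref{lem:K}(2), it contains $Z^{(\Lambda)}$ whenever it contains $Z$, and hence it contains every subobject of $K_\Lambda(Z)$. By recursion, it therefore suffices to prove the following.

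\smallskip
\noindent\emph{Claim. For each $Z\in\Kcal$ there is a set $\Lambda$ such that $s\colon K_\Lambda(Z)\to Z$ is an epimorphism.}
\smallskip

Fix a monomorphism $\iota\colon Z\to M^{(\theta)}$ that factors through $K_\theta(M)$. Apply Lemma~\ref{lem:ad} to $\theta$ and $\mu=|\Hom(M,E)|$. Each $b_\eta$ gives a split inclusion $u_\eta\colon M^{(\theta)}\to M^{(T)}$ and a projection $p_\eta\colon M^{(T)}\to M^{(\theta)}$, with $p_\eta u_\eta=1$.

For $\zeta\neq\eta$, the map $p_\eta u_\zeta$ factors through the projection $M^{(\theta)}\to M^{(D)}$, where $D=b_\zeta^{-1}(\mathrm{Im}\,b_\eta)$. As $|D|<\theta$, we have $K_D(M)=0$. So Lemma~\ref{lem:K}(1) gives $p_\eta u_\zeta\iota=0$. Let
\[j\colon Z^{(\Lambda)}\longrightarrow M^{(T)}\]
be the map whose restriction to the $\zeta$-th summand is $u_\zeta\iota$. We have shown that $p_\eta j=\iota\pi_\eta$ for every $\eta\in\Lambda$. Since $\iota$ is a monomorphism, every $\pi_\eta$ vanishes on $\Ker(j)$. In other words,
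\begin{equation}\label{eq:kernel}
\Ker(j)\subseteq K_\Lambda(Z).
\end{equation}

Suppose that $s\colon K_\Lambda(Z)\to Z$ is not an epimorphism. Then there is a non-zero map $f\colon Z\to E$ with $fs=0$. For each subset $J\subseteq\Lambda$, consider
\[f_J=f\circ\nabla_Z\circ e_J\colon Z^{(\Lambda)}\longrightarrow E.\]
This map restricts to $f$ on the summands indexed by $J$ and to zero on the others. Hence the $f_J$ are pairwise distinct. Since $e_J$ preserves $K_\Lambda(Z)$ and $fs=0$, each $f_J$ vanishes on $K_\Lambda(Z)$. By \eqref{eq:kernel} and the injectivity of $E$, each $f_J$ factors through $j$. Therefore
\[
2^{2^\lambda}\le|\Hom(M^{(T)},E)|=\mu^{|T|}\le\lambda^\lambda=2^\lambda,
\]
a contradiction. This proves the claim.
\end{proof}

\subsection{Hearts with an injective cogenerator}
In a compactly generated category, the inclusion $K_\Lambda(Z)\to Z^{(\Lambda)}$ in a smashing heart is a phantom map, because it is killed by all the projections. The connecting maps of the sequences above then form an infinite chain of pure monomorphisms, whose terms move to arbitrarily low cohomological degree. The following proof expresses this in terms of pure-injective objects.

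\begin{theorem}\label{thm:AB5}
Let $\Dcal$ be a triangulated category with products and coproducts that is cogenerated by pure-injectives. Let $(\Xcal,\Ycal)$ be a smashing, left nondegenerate t-structure whose heart $\Hcal$ has an injective cogenerator. Then $\Hcal$ is AB5.
\end{theorem}
\begin{proof}
The category $\Hcal$ is complete and cocomplete, and its coproducts are those of $\Dcal$. Suppose that it is not AB5. Proposition~\ref{prop:resolution} provides triangles
\[
Z_{n+1}\longrightarrow K_{\Lambda_n}(Z_n)\xrightarrow{\ s\ }Z_n\xrightarrow{\ d_n\ }Z_{n+1}[1]\qquad(n\geq0)
\]
with all $Z_n\in\Hcal$ and $Z_0\ne0$.

We first show that every map $w\colon Z_n\to W$ to a pure-injective object of $\Dcal$ factors through $d_n$. Abbreviate $Z=Z_n$ and $\Lambda=\Lambda_n$, and let $k\colon K_\Lambda(Z)\to Z^{(\Lambda)}$ be the inclusion. In this paragraph, products and the maps $c_Z$, $c_W$ are formed in $\Dcal$. Since $\pi_\eta k=0$ for all $\eta$, we have $c_Zk=0$. Choose $r$ with $\nabla_W=rc_W$. Then
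\[
ws=w\nabla_Zk=\nabla_Ww^{(\Lambda)}k=rc_Ww^{(\Lambda)}k=rw^{\Lambda}c_Zk=0,
\]
so $w$ factors through $d_n$.

Next, consider the sequence
\[Z_0\xrightarrow{\ d_0\ }Z_1[1]\xrightarrow{\ d_1[1]\ }Z_2[2]\longrightarrow\cdots\]
and its homotopy colimit $Z_\infty$, defined by the triangle
\[
\coprod_{n\ge0}Z_n[n]\xrightarrow{\ 1-d\ }\coprod_{n\ge0}Z_n[n]\longrightarrow Z_\infty\longrightarrow\Big(\coprod_{n\ge0}Z_n[n]\Big)[1].
\]
Omitting finitely many terms does not change $Z_\infty$ \cite[Lemma 1.7.1]{Ne}. For $n>m$ we have $Z_n[n]\in\Xcal[m]$, and $\Xcal[m]$ is closed under coproducts and cones. Thus $Z_\infty\in\bigcap_m\Xcal[m]=0$, and $1-d$ is an isomorphism.

Finally, choose a non-zero map $w_0\colon Z_0\to W$ with $W$ pure-injective. Applying the first step to the shifts of $W$, we find inductively maps $w_n\colon Z_n[n]\to W$ with $w_{n+1}\circ d_n[n]=w_n$. The resulting map $w\colon\coprod_nZ_n[n]\to W$ satisfies $w\circ(1-d)=0$. Hence $w=0$, contradicting $w_0\neq0$.
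\end{proof}

\begin{theorem}\label{thm:pure}
Let $\sigma$ be a cosilting object in a triangulated category $\Dcal$ with products and coproducts. The following statements are equivalent.
\begin{enumerate}
\item $\sigma$ is pure-injective.
\item $\Hcal_\sigma$ is AB5.
\item $\Dcal$ is cogenerated by pure-injectives.
\end{enumerate}
In particular, if one cosilting object of $\Dcal$ is pure-injective, then all of them are.
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(3): The shifts of $\sigma$ are pure-injective, and ${}^{\perp_{\mathbb Z}}\sigma=0$.

(3)$\Rightarrow$(2): The t-structure $\mathbb T_\sigma$ is smashing and nondegenerate, and its heart has an injective cogenerator. So Theorem~\ref{thm:AB5} applies.

(2)$\Rightarrow$(1): By Theorem~\ref{thm:PS}, the object $H^0_\sigma(\sigma)$ is pure-injective in $\Hcal_\sigma$. Definition~\ref{def:pi} only involves maps between products of copies of the given object. The equivalence in Proposition~\ref{prop:basic}(2) therefore shows that $\sigma$ is pure-injective.
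\end{proof}

\begin{corollary}\label{cor:cg}
Let $\Dcal$ be compactly generated, or the derived category of a Grothendieck category. Then every cosilting object $\sigma$ of $\Dcal$ is pure-injective, and $\Hcal_\sigma$ is a Grothendieck category. In the compactly generated case, the coaisle ${}^{\perp_{>0}}\sigma$ is definable.
\end{corollary}
\begin{proof}
By Example~\ref{ex:cogenerated} and Theorem~\ref{thm:pure}, $\sigma$ is pure-injective and $\Hcal_\sigma$ is AB5. In a compactly generated category, a pure-injective cosilting object has a Grothendieck heart and a definable coaisle \cite[Corollary 3.8, Lemma 4.8]{AMV}.

The category $\D{\Gcal}$ is standard well generated, that is, a Verdier quotient of a compactly generated category by a localising subcategory generated by a set \cite{AJS}. In such a category, an AB5 heart with an injective cogenerator is a Grothendieck category, provided that the t-structure is smashing and left nondegenerate \cite[Proposition 9.6]{SS}.
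\end{proof}

\begin{remark}
By Corollary~\ref{cor:cg}, the word ``pure-injective'' can be deleted from any statement about cosilting objects in compactly generated categories. Examples are the bijection between indecomposable objects in \cite[Proposition 4.12]{ALSV}, the description of mutation by gluing in \cite[Theorem 6.6]{ALSV}, and \cite[Theorem A]{HPV}.
\end{remark}

\section{The existence of mutations}\label{sec:existence}

In this section we make no assumption of purity or compact generation.

\begin{setup}\label{setup}
Let $\Dcal$ be a triangulated category with products, $\sigma$ a cosilting object, and $\Escr=\Prod{\Escr}$ a subcategory of $\Prod{\sigma}$. We write $\Hcal=\Hcal_\sigma$, $H^n=H^n_\sigma$ and $E=H^0\sigma$, and we put
\[(\Scal,\Rcal)=({}^{\perp_0}H^0(\Escr),\Cogen{H^0(\Escr)}).\]
\end{setup}

An \textbf{$\Escr$-precover} of $\sigma$ is a map $\Phi\colon\gamma\to\sigma$ with $\gamma\in\Escr$ through which every map from an object of $\Escr$ to $\sigma$ factors. It is an \textbf{$\Escr$-cover} if every endomorphism $h$ of $\gamma$ with $\Phi h=\Phi$ is invertible. \textbf{Preenvelopes} and \textbf{envelopes} are defined dually. An $\Escr$-preenvelope of $\sigma$ always exists \cite[Lemma 3.1]{ALSV}.

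\begin{definition}[{\cite[Definition 3.2]{ALSV}}]
Let $\sigma'$ be a cosilting object with $\Prod{\sigma}\cap\Prod{\sigma'}=\Escr$. It is a \textbf{right mutation of $\sigma$ with respect to $\Escr$} if it is equivalent to $\gamma_0\oplus\gamma_1$ for a triangle
\begin{equation}\tag{$\Delta_1$}\label{eq:right}
\gamma_1\longrightarrow\gamma_0\xrightarrow{\ \Phi\ }\sigma\longrightarrow\gamma_1[1]
\end{equation}
in which $\Phi$ is an $\Escr$-precover. It is a \textbf{left mutation of $\sigma$ with respect to $\Escr$} if it is equivalent to $\varepsilon_0\oplus\varepsilon_1$ for a triangle
\begin{equation}\tag{$\Delta_2$}\label{eq:left}
\sigma\xrightarrow{\ \Psi\ }\varepsilon_0\longrightarrow\varepsilon_1\longrightarrow\sigma[1]
\end{equation}
in which $\Psi$ is an $\Escr$-preenvelope.
\end{definition}

\begin{lemma}\label{lem:E}
In Setup~\ref{setup}, an object $\gamma\in\Prod{\sigma}$ lies in $\Escr$ if and only if $H^0\gamma\in\Rcal$. If $\varepsilon\in\Escr$ satisfies $\Cogen{H^0\varepsilon}=\Rcal$, or equivalently ${}^{\perp_0}H^0\varepsilon=\Scal$, then $\Prod{\varepsilon}=\Escr$.
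\end{lemma}
\begin{proof}
An injective object of $\Rcal$ is a summand of an object of $H^0(\Escr)$. So the first statement follows from Proposition~\ref{prop:basic}(2). For the second, apply the first to both $\Escr$ and $\Prod{\varepsilon}$.
\end{proof}

\begin{theorem}\label{thm:general}
Suppose we are in Setup~\ref{setup}.
\begin{enumerate}
\item The object $\sigma$ admits a right mutation with respect to $\Escr$ if and only if it has an $\Escr$-precover. In that case, every triangle \eqref{eq:right} gives such a mutation, and its t-structure is the right HRS-tilt of $\mathbb T_\sigma$ at $(\Scal,\Rcal)$.
\item For any triangle \eqref{eq:left}, the following statements are equivalent.
\begin{enumerate}
\item $\sigma$ admits a left mutation with respect to $\Escr$.
\item $\Scal$ is closed under products in $\Hcal$.
\item $\varepsilon_0\oplus\varepsilon_1$ is cosilting and $\Prod{\varepsilon_0}=\Escr$.
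\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
We use Proposition~\ref{prop:basic} throughout.

(1): A precover exists by definition if a right mutation does. Conversely, take a triangle \eqref{eq:right} and put $\sigma'=\gamma_0\oplus\gamma_1$. For $A\in\Hcal$, let
\[\phi_A\colon\Hom(A,H^0\gamma_0)\longrightarrow\Hom(A,E)\]
be the map induced by $\Phi$. We claim that $\phi_A$ is surjective if and only if $A\in\Rcal$.

If $A\in\Rcal$, then $A$ embeds in $H^0\varepsilon$ for some $\varepsilon\in\Escr$. Any map $A\to E$ extends to $H^0\varepsilon$, and the extension factors through $H^0\Phi$ since $\Phi$ is a precover. Conversely, if $\phi_A$ is surjective, then an embedding $A\to E^I$ factors through $(H^0\gamma_0)^I$. Thus $A\in\Cogen{H^0\gamma_0}\subseteq\Rcal$. This proves the claim, and also shows that $\Rcal=\Cogen{H^0\gamma_0}$. Hence $\Scal={}^{\perp_0}H^0\gamma_0$ and $\Escr=\Prod{\gamma_0}$.

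For $X\in\Dcal$ and $i\in\mathbb Z$ there is an exact sequence
\[
\Hom(X,\gamma_0[i-1])\to\Hom(X,\sigma[i-1])\to\Hom(X,\gamma_1[i])\to\Hom(X,\gamma_0[i]).
\]
Its first map is $\phi_{H^{1-i}X}$, and its last term is $\Hom(H^{-i}X,H^0\gamma_0)$. Therefore
\[
\Hom(X,\sigma'[i])=0\iff H^{-i}X\in\Scal\ \text{ and }\ H^{1-i}X\in\Rcal.
\]
As $\Scal\cap\Rcal=0$, we obtain
\begin{align*}
{}^{\perp_{\le0}}\sigma'&=\{X\mid H^0X\in\Scal,\ H^nX=0\text{ for }n>0\},\\
{}^{\perp_{>0}}\sigma'&=\{X\mid H^0X\in\Rcal,\ H^nX=0\text{ for }n<0\}.
\end{align*}
This pair is the right HRS-tilt at $(\Scal,\Rcal)$, so $\sigma'$ is cosilting.

We already know that $\Escr=\Prod{\gamma_0}\subseteq\Prod{\sigma}\cap\Prod{\sigma'}$. An object $\gamma$ of this intersection lies in the coaisle ${}^{\perp_{>0}}\sigma'$. So $H^0\gamma\in\Rcal$, and $\gamma\in\Escr$ by Lemma~\ref{lem:E}. Thus $\sigma'$ is a right mutation with respect to $\Escr$.

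(2): Suppose that (a) or (c) holds. In both cases there is a triangle \eqref{eq:left} such that $\sigma'=\varepsilon_0\oplus\varepsilon_1$ is cosilting and $\Escr\subseteq\Prod{\sigma'}$. If $A\in\Scal$ and $i\geq0$, then $\Hom(A,\varepsilon_0[i])=0=\Hom(A,\sigma[i+1])$. Hence $\Hom(A,\sigma'[i])=0$, that is, $A[1]\in{}^{\perp_{>0}}\sigma'$.

Let $P$ be the product in $\Dcal$ of a family of objects of $\Scal$. Coaisles are closed under products, so $P[1]\in{}^{\perp_{>0}}\sigma'$. Consequently $\Hom(P,\varepsilon)=0$ for all $\varepsilon\in\Escr$, which means that $H^0P\in\Scal$. Since $H^0P$ is the product of the family in $\Hcal$, this proves (b).

Now assume (b), take any triangle \eqref{eq:left}, and put $\sigma'=\varepsilon_0\oplus\varepsilon_1$. The class $\Scal$ is the torsion-free class of a torsion pair $(\Tcal,\Scal)$. Let $S_0$ be the largest subobject of $E$ in $\Scal$. Every map from an object of $\Scal$ to $E$ lands in $S_0$. Hence $\Scal=\Cogen{S_0}$ and $\Tcal={}^{\perp_0}S_0$.

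We have $\Ker(H^0\Psi)=S_0$. Indeed, $H^0\Psi$ kills $S_0$ because $H^0\varepsilon_0\in\Rcal$. On the other hand, $E/S_0$ embeds in some $H^0\varepsilon$ with $\varepsilon\in\Escr$, and the resulting map $E\to H^0\varepsilon$ factors through $H^0\Psi$.

If $A\in\Hcal$ satisfies $\Hom(A,H^0\varepsilon_0)=0$, then every map $A\to E$ lands in $S_0$, so $A\in\Cogen{S_0}=\Scal$. Hence ${}^{\perp_0}H^0\varepsilon_0=\Scal$, and $\Prod{\varepsilon_0}=\Escr$ by Lemma~\ref{lem:E}.

For $X\in\Dcal$ and $i\in\mathbb Z$, consider the exact sequence
\[
\Hom(X,\varepsilon_0[i])\to\Hom(X,\varepsilon_1[i])\to\Hom(X,\sigma[i+1])\to\Hom(X,\varepsilon_0[i+1]).
\]
The kernel of its last map is $\Hom(H^{-i-1}X,S_0)$. Therefore
\[
\Hom(X,\sigma'[i])=0\iff H^{-i}X\in\Scal\ \text{ and }\ H^{-i-1}X\in\Tcal.
\]
It follows that
\begin{align*}
{}^{\perp_{\le0}}\sigma'&=\{X\mid H^{-1}X\in\Tcal,\ H^nX=0\text{ for }n>-1\},\\
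{}^{\perp_{>0}}\sigma'&=\{X\mid H^{-1}X\in\Scal,\ H^nX=0\text{ for }n<-1\}.
\end{align*}
This is the left HRS-tilt at $(\Tcal,\Scal)$. So $\sigma'$ is cosilting, and (c) holds.

Finally, $\Escr=\Prod{\varepsilon_0}\subseteq\Prod{\sigma}\cap\Prod{\sigma'}$. Let $\gamma$ belong to this intersection. For $A\in\Scal$ we have $A[1]\in{}^{\perp_{>0}}\sigma'$, whence $\Hom(A,H^0\gamma)\cong\Hom(A[1],\gamma[1])=0$. Thus $H^0\gamma\in\Rcal$ and $\gamma\in\Escr$. This proves (a).
\end{proof}

\begin{remark}
The requirement $\Prod{\varepsilon_0}=\Escr$ in (2)(c) does not appear in the cited version of \cite[Theorem B]{ALSV}, but it is needed even for envelopes. In $\D{\mathbb Z}$, take $\sigma=\mathbb Q/\mathbb Z$ and $\Escr=\Prod{\mathbb Q}$. The $\Escr$-envelope is $\sigma\to0$, so $\varepsilon_0\oplus\varepsilon_1=\sigma[1]$ is cosilting. However, $\Scal$ is the class of torsion groups, which is not closed under products.
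\end{remark}

\begin{remark}
Passing to the opposite category gives the corresponding criteria for silting mutation in the sense of \cite[Definition 5.1]{ALSV}. Let $\sigma$ be a silting object in a triangulated category with coproducts, and let $\Pscr=\Add{\Pscr}\subseteq\Add{\sigma}$. A left mutation with respect to $\Pscr$ exists if and only if $\sigma$ has a $\Pscr$-preenvelope. A right mutation exists if and only if the objects of the heart with no non-zero map from $H^0_\sigma(\Pscr)$ form a class closed under coproducts.
\end{remark}

\section{Mutation and direct limits}\label{sec:limits}

We now combine the two preceding sections. By Corollary~\ref{cor:cg}, the hypotheses of the next theorem hold for every cosilting object in a compactly generated category, and in the derived category of a Grothendieck category.

\begin{theorem}\label{thm:limits}
In Setup~\ref{setup}, assume that $\Dcal$ has coproducts and is cogenerated by pure-injectives, and that $\Hcal$ has a generator. The following statements are equivalent.
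\begin{enumerate}
\item $\sigma$ admits a right mutation with respect to $\Escr$.
\item $\Rcal$ is closed under direct limits in $\Hcal$.
\item $\sigma$ has an $\Escr$-cover.
\item $\sigma$ has an $\Escr$-precover.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:pure}, $\Hcal$ is a Grothendieck category. The implication (3)$\Rightarrow$(4) is trivial, and (4)$\Rightarrow$(1) is Theorem~\ref{thm:general}(1).

(1)$\Rightarrow$(2): Let $\sigma'$ be a right mutation. Its t-structure is the right HRS-tilt at $(\Scal,\Rcal)$, and its heart is AB5 by Theorem~\ref{thm:pure}. Now apply \cite[Theorem 4.3]{ALSV}. It states that, for a smashing t-structure with AB5 heart in a triangulated category with coproducts, the heart of a right HRS-tilt is AB5 exactly when the torsion-free class is closed under direct limits.

(2)$\Rightarrow$(3): We argue as in \cite[Section 4]{ALSV}. By \cite[Theorem 3.2]{EB}, a class in a Grothendieck category is covering if it is closed under coproducts and direct limits, and each of its objects is a direct limit of objects from a fixed subset of the class. This applies to $\Rcal$, each of whose objects is a direct union of subobjects that are quotients of finite powers of a generator.

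Let $f\colon F\to E$ be an $\Rcal$-cover, and choose a monomorphism $m\colon F\to H^0\varepsilon$ with $\varepsilon\in\Escr$. Since $E$ is injective, $f=gm$ for some $g$. Since $H^0\varepsilon\in\Rcal$, we have $g=fh$ for some $h$. Then $fhm=f$, so $hm$ is invertible and $F$ is a summand of $H^0\varepsilon$. By Proposition~\ref{prop:basic}(2), $f$ is isomorphic to $H^0\Phi$ for a map $\Phi\colon\gamma\to\sigma$ with $\gamma\in\Escr$, and $\Phi$ is an $\Escr$-cover.
\end{proof}

\section{Cosilting objects that are not pure-injective}\label{sec:examples}

We first show that conditions (2) and (3) of Theorem~\ref{thm:limits} cannot be added to Theorem~\ref{thm:general}.

\begin{example}\label{ex:opposite}
Let $A$ be the triangular matrix ring whose modules are triples $(V,V',V/2V\to V')$, where $V$ and $V'$ are abelian groups. As a module, $A=P\oplus Q$ with $P=(\mathbb Z,\mathbb Z/2,\mathrm{id})$ and $Q=(0,\mathbb Z,0)$. We have $\mathrm{End}(P)=\mathbb Z$ and $\Hom(Q,P)=\mathbb Z/2$.

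The object $\sigma=A$ is cosilting in $\Dcal=\D{A}^{\mathrm{op}}$, and its heart is $\mathrm{Mod}(A)^{\mathrm{op}}$. Let $\Escr$ be the class $\Add{P}$, viewed in $\Dcal$. The two standard generators of $\Hom(A,P)=\mathbb Z\oplus\mathbb Z/2$ give an $\Add{P}$-preenvelope $\Psi\colon A\to P^2$ of modules. This is an $\Escr$-precover in $\Dcal$. By Theorem~\ref{thm:general}, $\sigma$ admits a right mutation with respect to $\Escr$.

An $\Add{P}$-envelope of $A$ would be a direct summand of $\Psi$. Since $\Hom(A,P)$ is not cyclic, it would be $\Psi$ itself. But $\mathrm{diag}(1,3)\circ\Psi=\Psi$, so $\Psi$ is not an envelope. Hence $\sigma$ has no $\Escr$-cover.

The class $\Rcal$ consists of the triples whose structure map is surjective. It contains the triples given by the projections $\mathbb F_2[x]\to\mathbb F_2[x]/(x^n)$, but not their inverse limit $\mathbb F_2[x]\to\mathbb F_2[[x]]$. So $\Rcal$ is not closed under direct limits in the heart. In particular, Theorem~\ref{thm:pure} and the proof of (1)$\Rightarrow$(2) above show that $\sigma$ is not pure-injective.
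\end{example}

With a large cardinal, non-pure-injective cosilting objects also occur in well generated categories. Recall that an uncountable regular cardinal $\kappa$ is \textbf{strongly compact} if every $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter. Such a cardinal is inaccessible. Fix one, put $k=\mathbb F_2$, and call a $k$-vector space \textbf{small} if it has fewer than $\kappa$ elements. The following lemma is a standard compactness argument.

\begin{lemma}\label{lem:compact}
Let $(A_j)_{j\in J}$ be an inverse system of small vector spaces over a $\kappa$-directed poset. Then $\varprojlim^nA_j=0$ for $n>0$. If also $\varprojlim A_j=0$, then for every $j$ there is $l\geq j$ such that $A_l\to A_j$ is zero.
\end{lemma}
\begin{proof}
Choose a $\kappa$-complete ultrafilter $\Ucal$ on $J$ containing all sets $\{l\mid l\ge j\}$. A function from a member of $\Ucal$ to a small vector space is constant on a member of $\Ucal$. Denote its value there by $\lim_\Ucal$. This operation is additive and commutes with linear maps.

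Let $z=(z(j_0,\dots,j_n)\in A_{j_0})_{j_0\le\dots\le j_n}$ be a cocycle of degree $n>0$ in the standard complex computing the derived limits. Put $b(j_0,\dots,j_{n-1})=\lim_\Ucal z(j_0,\dots,j_{n-1},l)$, where $l$ is the variable. Applying $\lim_\Ucal$ to the cocycle identity at $(j_0,\dots,j_n,l)$ shows that $z$ is the coboundary of $b$.

Suppose that, for some $j$ and every $l\geq j$, there is $a_l\in A_l$ with non-zero image in $A_j$. For each $i\in J$, apply $\lim_\Ucal$ to the images of the $a_l$ in $A_i$. This gives an element of the inverse limit whose $j$-th component is non-zero.
\end{proof}

\begin{proposition}\label{prop:well}
If there is a strongly compact cardinal, then there is a well generated triangulated category with a cosilting object that is not pure-injective.
\end{proposition}
\begin{proof}
Let $\Ccal$ be the stable $\infty$-category of complexes of $k$-vector spaces with small cohomology groups. It is essentially small, and it has $\kappa$-small limits because $\kappa$ is inaccessible. So $\mathrm{Ind}_\kappa(\Ccal^{\mathrm{op}})$ is presentable and stable (\cite[Theorem 5.5.1.1]{HTT}, \cite[Proposition 1.1.3.6]{HA}). Its homotopy category $\Dcal$ is therefore well generated \cite{Ro}.

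We use the basic properties of $\mathrm{Ind}_\kappa$ from \cite[\S5.3.5]{HTT}. The Yoneda functor $y\colon\Ccal^{\mathrm{op}}\to\mathrm{Ind}_\kappa(\Ccal^{\mathrm{op}})$ is fully faithful and exact, preserves existing products, and takes values in $\kappa$-compact objects. Every object has the form $X=\mathrm{colim}_j\,y(V_j)$ for an inverse system $(V_j)$ in $\Ccal$ over a $\kappa$-directed poset.

Put $\sigma=y(k)$. The mapping spectrum from $X$ to $\sigma$ is the homotopy limit of the $V_j$. By Lemma~\ref{lem:compact}, the $E_2$-page of its Bousfield--Kan spectral sequence is concentrated in $\varprojlim^0$. Hence
\begin{equation}\label{eq:lim}
\Hom_\Dcal(X,\sigma[i])\cong\varprojlim H^i(V_j).
\end{equation}
Suppose that these groups vanish for all $i$. By Lemma~\ref{lem:compact} and $\kappa$-directedness, for each $j$ some transition map $V_l\to V_j$ is zero on all cohomology groups. As $k$ is a field, this map is null. So $\Hom_\Dcal(y(V),X)\cong\varinjlim\Hom(V_j,V)=0$ for all $V\in\Ccal$, and $X=0$. Thus ${}^{\perp_{\mathbb Z}}\sigma=0$.

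For any $X$, truncating the system $(V_j)$ gives a triangle $X'\to X\to X''\to X'[1]$ with
\[X'=\mathrm{colim}_j\,y(\tau^{>0}V_j),\qquad X''=\mathrm{colim}_j\,y(\tau^{\le0}V_j).\]
By \eqref{eq:lim}, $X'\in{}^{\perp_{\le0}}\sigma$ and $X''\in{}^{\perp_{>0}}\sigma$.

Now let $X\in{}^{\perp_{\le0}}\sigma$ and $Y=\mathrm{colim}_l\,y(U_l)\in{}^{\perp_{>0}}\sigma$. By \eqref{eq:lim}, both $X''$ and $Y'$ lie in ${}^{\perp_{\mathbb Z}}\sigma=0$. So the mapping space from $X$ to $Y$ is
\[\mathrm{lim}_j\,\mathrm{colim}_l\,\mathrm{Map}_\Ccal(\tau^{\le0}U_l,\tau^{>0}V_j),\]
which is contractible. Hence $({}^{\perp_{\le0}}\sigma,{}^{\perp_{>0}}\sigma)$ is a t-structure, and $\sigma$ is cosilting.

Finally, $\sigma^{\mathbb N}=y(k^{(\mathbb N)})$. A map $\sigma^{\mathbb N}\to\sigma$ is thus an element of $k^{(\mathbb N)}$, and its restriction to the $n$-th factor is the $n$-th coordinate of that element. Only finitely many of these restrictions are non-zero, so $\sigma$ is not pure-injective.
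\end{proof}

\begin{remark}
Two questions are not settled here. We do not know whether the large cardinal can be removed from Proposition~\ref{prop:well}. We also do not know whether Theorem~\ref{thm:AB5} holds without left nondegeneracy, a condition that every cosilting t-structure satisfies.
\end{remark}

\end{document}
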